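\documentclass[10pt,oneside]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\symm}[1]{\mathfrak{S}_{#1}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\RP}{\mathbb{RP}}
\newcommand{\kk}{\mathbf{k}}
\newcommand{\Conf}{\mathrm{Conf}}
\newcommand{\Lie}{\mathrm{Lie}}
\newcommand{\Sol}{\mathrm{Sol}}
\newcommand{\Pk}{\mathcal{P}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\sH}{\mathsf{H}}
\newcommand{\sL}{\mathsf{L}}
\newcommand{\sP}{\mathsf{P}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fc}{\mathfrak{c}}
\newcommand{\hM}{\widehat{M}}
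\DeclareMathOperator{\odd}{odd}
\DeclareMathOperator{\Odd}{Odd}
\DeclareMathOperator{\reg}{reg}
\DeclareMathOperator{\Reg}{Reg}
\DeclareMathOperator{\des}{des}
\DeclareMathOperator{\cyc}{cyc}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\rev}{rev}
\DeclareMathOperator{\im}{im}

\title{Configuration spaces and peak representations in every characteristic}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
In characteristic zero or $p>n$, Aguiar, Brauner and Reiner identified the
cohomology of $\Conf_n(\RP^2\times\R)$ with the peak representations of
$\symm{n}$, and with sums of higher Lie modules. We determine the homology of
this space as an $\symm{n}$-module over $\Z$, torsion included, and over every
field. We deduce, degree by degree, exactly when each of their identifications
holds. For odd $p$, the higher Lie decomposition holds in all degrees if and
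only if $p>n/2$. We extend their theorem to the peak algebras of every order
$r$, and show that their conjectured formula for the primitive peak idempotents
fails for all $n\geq3$ but holds up to conjugation. The main tool describes the
compactly supported cohomology of $\Conf_n(M\times\R)$, over any field, as an
enveloping algebra.
\end{abstract}

\maketitle

\section{Introduction}

The subject of this paper is the action of the symmetric group $\symm{n}$ on the
(co)homology of the ordered configuration space
$Z_n:=\Conf_n(\RP^2\times\R)$, with no semisimplicity assumption on the
coefficients.

\subsection*{Overview}
Forgetting signs maps the descent algebra of type $B_n$ onto the \emph{peak
algebra} $\Pk_n\subset\Q\symm{n}$ \cite{ABN}. The images of the type $B$
Eulerian idempotents are the \emph{peak idempotents}
$E^{\Pk_n}_0,\ldots,E^{\Pk_n}_n$. Let $\kk$ be a field of characteristic zero or
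greater than $n$. The main result of Aguiar, Brauner and Reiner
\cite[Thms.~1.1, 1.2]{ABR} is that $H^*(Z_n;\kk)$ lives in degrees $2k$ with $k$
even, and that
\begin{equation}\label{eq:ABR}
(\kk\symm{n})E^{\Pk_n}_{n-k}\ \cong\ H^{2k}(Z_n;\kk)\ \cong
\bigoplus_{\substack{\lambda\vdash n\\ \odd(\lambda)=n-k}}\Lie_\lambda .
\end{equation}
Here $\Lie_\lambda$ is Thrall's higher Lie module \cite{Thrall}, and
$\odd(\lambda)$ counts odd parts. Their proof uses the transfer for a covering
of degree $2^n$, and replaces filtered modules by their associated graded
modules. The first step is unavailable in characteristic $2$, and the second
loses information when the characteristic divides $n!$.

We first give a form of \eqref{eq:ABR} that holds over $\Z$. We then find the
exact range of both isomorphisms in \eqref{eq:ABR}, and extend them to higher
order peak algebras.

\subsection*{The peak story over the integers}
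Regard $\Z\symm{n}$ as the multilinear part of the free associative ring on $n$
letters. Let $F_j[n]\subset\Z\symm{n}$ be the span of the products of Lie
monomials in which at most $j$ factors have odd length, and put
\[
N_{n,j}:=F_j[n]/F_{j-1}[n].
\]
Thus $N_{n,0}$ is spanned by the products of Lie monomials of even length. The
modules $N_{n,j}$ will give the free part of the homology.

For the torsion, let $\mathfrak L$ be the free Lie ring on $n$ letters, and let
\[
\cT_n=\bigoplus_q\cT_n^q:=\text{the multilinear part of }
U\bigl(\F_2[a]/(a^3)\otimes\mathfrak L\bigr),
\]
where the enveloping algebra is taken over $\F_2$ and $q$ is the total degree in
$a$. Let $\beta$ be the derivation with
\begin{equation}\label{eq:beta}
\beta(a^q\otimes x)=(q+s)\,a^{q+1}\otimes x
\qquad\text{for $x$ a Lie monomial of length $s$.}
\end{equation}

\begin{theorem}\label{thm:integral}
For all $n\geq1$ the following hold, with all isomorphisms
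$\symm{n}$-equivariant.
\begin{itemize}
\item[(i)] $H_i(Z_n;\F_2)\cong\cT_n^{2n-i}$, and the Bockstein corresponds to
$\beta$.
\item[(ii)] The integral homology is
\[
H_i(Z_n;\Z)\ \cong\ \beta\bigl(\cT_n^{2n-i-1}\bigr)\ \oplus\
\begin{cases}
N_{n,n-k}&\text{if $i=2k$ with $k$ even and $0\leq k\leq n$,}\\
0&\text{otherwise.}
\end{cases}
\]
The first summand is the torsion subgroup, which is therefore killed by $2$.
\item[(iii)] One has
$F_j[n]=\Z\symm{n}\cap\bigoplus_{i\leq j}(\Q\symm{n})E^{\Pk_n}_i$, and
\[
N_{n,j}\cong\bigoplus_\mu
\Ind_{\symm{n-|\mu|}\times\symm{|\mu|}}^{\symm{n}}
\bigl(N_{n-|\mu|,0}\otimes\Lie_\mu\bigr),
\]
where $\mu$ runs over partitions with $|\mu|\leq n$ having $j$ parts, all odd.
Moreover $N_{n,j}$ has a filtration whose associated graded module is
$\bigoplus_{\lambda\vdash n,\ \odd(\lambda)=j}\Lie_\lambda$.
\end{itemize}
\end{theorem}

This determines $H_*(Z_n;\kk)$, and hence its dual $H^*(Z_n;\kk)$, for every
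field $\kk$. In particular
\begin{equation}\label{eq:oddchar}
H_{2k}(Z_n;\kk)\cong N_{n,n-k}\otimes\kk\qquad\text{whenever }2\in\kk^\times .
\end{equation}

\subsection*{Sharp ranges for Thrall's higher Lie modules}
In small characteristic $\Lie_\lambda$ need not be self-dual. It is
$\Lie_\lambda$ that occurs in the homology of $X_n:=\Conf_n(\R^3)$ \cite{Cohen},
so the module to compare with cohomology is the dual $\Lie_\lambda^*$. In the
range of \eqref{eq:ABR} the two are isomorphic.

\begin{theorem}\label{thm:sharp}
Let $\kk$ be a field of characteristic $p>0$, let $n\geq2$, and let
$0\leq k\leq n$ be even.
\begin{itemize}
\item[(i)] For $p$ odd,
\[
H^{2k}(Z_n;\kk)\cong
\bigoplus_{\substack{\lambda\vdash n\\ \odd(\lambda)=n-k}}\Lie^*_\lambda
\qquad\text{if and only if}\qquad k<2p .
\]
Also $H^*(Z_n;\kk)\cong H^*(X_n;\kk)$ as ungraded modules if and only if $n<2p$.
\item[(ii)] For $p$ odd, the following are equivalent, and imply
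$H^{2k}(Z_n;\kk)\cong(\kk\symm{n})E^{\Pk_n}_{n-k}$:
\begin{itemize}
\item[(a)] $E^{\Pk_n}_{n-k}$ is defined over $\kk$, that is, its coefficients
lie in $\Z_{(p)}$;
\item[(b)] $H^{2k}(Z_n;\kk)$ is a projective $\kk\symm{n}$-module;
\item[(c)] either $k=n$, or both $n-k<p$ and $k<p-1$.
\end{itemize}
\item[(iii)] For $p=2$, the isomorphism displayed in \textup{(i)} holds if and
only if $k=0$, and $E^{\Pk_n}_{n-k}$ is never defined over $\kk$.
\item[(iv)] $H^*(Z_n;\kk)\cong\kk\symm{n}$ if and only if $p>n$.
\end{itemize}
\end{theorem}

Part (iv) corrects \cite[Thm.~1.1(i)]{ABR}, which is stated for all $p>2$. By
\eqref{eq:oddchar}, what holds for all $p>2$ is that the homology is the
associated graded module of a filtration of $\kk\symm{n}$.

\subsection*{Peaks of higher order}
Fix $r\geq2$. Krob and Thibon \cite{KT} defined peak algebras of order $r$, and
Aguiar, Novelli and Thibon \cite{ANT} gave unital versions $\Pk_n^{(r)}$, with
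$\Pk_n^{(2)}=\Pk_n$. Call a positive integer \emph{singular} if it is divisible
by $r$, and \emph{regular} otherwise. Let $\Reg(\lambda)$ be the partition formed
by the regular parts of $\lambda$, and let $\reg(\lambda)$ be its length.
Novelli, Saliola and Thibon \cite{NST} constructed a complete system of
primitive orthogonal idempotents of $\Pk_n^{(r)}$. Any such system
$\{E^{(r)}_\mu\}$ is naturally indexed by the partitions $\mu=\Reg(\lambda)$ with
$\lambda\vdash n$; see Lemma~\ref{lem:labels}. Put
$E^{(r)}_j:=\sum_{\ell(\mu)=j}E^{(r)}_\mu$, and define $N^{(r)}_{n,j}$ like
$N_{n,j}$, with ``regular'' in place of ``odd''.

The space that replaces $\RP^2$ is the \emph{pseudo-projective plane} $M_r$,
obtained by attaching a disk to a circle along a map of degree $r$. It is not a
manifold for $r>2$, so we use compact supports. For $r=2$, Poincar\'e duality
turns the groups below into the homology of $Z_n$.

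\begin{theorem}\label{thm:higher}
Let $\kk$ be a field of characteristic $p\geq0$ containing a primitive $r$th root
of unity $\zeta$. Let $\xi$ be the rank one local system on $M_r$ with monodromy
$\zeta$, and put
$\mathcal H_n^q:=H_c^{n+q}(\Conf_n(M_r\times\R);\xi^{\boxtimes n})\otimes\sgn$.
\begin{itemize}
\item[(i)] $\mathcal H_n^q=0$ for $q$ odd, and
$\mathcal H_n^{2j}\cong N^{(r)}_{n,j}\otimes\kk$.
\item[(ii)] If $p=0$, then
$(\kk\symm{n})E^{(r)}_\mu\cong\bigoplus_{\Reg(\lambda)=\mu}\Lie_\lambda$ and
\[
(\kk\symm{n})E^{(r)}_j\ \cong\ \mathcal H_n^{2j}\ \cong
\bigoplus_{\substack{\lambda\vdash n\\ \reg(\lambda)=j}}\Lie_\lambda .
\]
\item[(iii)] If $p>0$, the last isomorphism holds if and only if every $\lambda$
in the sum has fewer than $p$ singular parts. It holds for all $j$ if and only
if $n<rp$.
\end{itemize}
\end{theorem}

\subsection*{Connection to enveloping algebras}
All three theorems come from the next one. It is phrased in the language of
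species, recalled in Section~\ref{sec:background}.

\begin{theorem}\label{thm:general}
Let $\kk$ be any field, $M$ a locally compact Hausdorff space, and $\xi$ a rank
one local system of $\kk$-vector spaces on $M$, with $H_c^*(M;\xi^{\otimes s})$
finite-dimensional for all $s\geq1$. Then the modules
\[
\sH^q[n]:=H_c^{n+q}\bigl(\Conf_n(M\times\R);\xi^{\boxtimes n}\bigr)\otimes\sgn
\]
form a bimonoid in graded species, isomorphic to the enveloping algebra $U(\fg)$
of
\[
\fg[I]:=H_c^*(M;\xi^{\otimes|I|})\otimes\Lie[I],\qquad
[\alpha\otimes x,\alpha'\otimes y]:=(\alpha\cup\alpha')\otimes[x,y].
\]
\end{theorem}

Much is known about the modules $\sH^q[n]$. In characteristic zero they can be
computed from work of Getzler \cite{Getzler} and Petersen \cite{Petersen}. For
constant coefficients in any field, Arabia \cite{Arabia} showed that their
dimensions depend only on the graded vector space $H_c^*(M)$. Petersen
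\cite{Petersen} extended this to more general coefficient rings. In that
generality he obtains the $\symm{n}$-action only up to an associated graded
module, and he observes that the extensions are nontrivial already for two
points on a line. Theorem~\ref{thm:general} solves these extension problems for
$M\times\R$ over every field: they are governed by the cup product of $M$.

The appearance of an enveloping algebra is suggested by the chain level results
of Knudsen \cite{Knudsen} and Petersen \cite{Petersen}, and by Stover's
Milnor--Moore theorem for species \cite{Stover}. Our proof is direct and does
not use these results. On the algebraic side, the action of $\Pk_n$ on products
of even Lie elements followed by odd ones was studied in characteristic zero by
Aguiar, Nyman and Orellana \cite[\S7]{ANO}. The case $k=n$ of
Theorem~\ref{thm:sharp}(ii) is related to the splittings of tensor algebras of
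Li, Lei and Wu \cite{LLW}.

Theorems~\ref{thm:higher} and~\ref{thm:general} are proved over fields only. We
treat integer coefficients only for $Z_n$.

\subsection*{Organization}
\begin{itemize}
\item Section~\ref{sec:background} fixes conventions on species, Lie elements,
descent algebras and compact supports.
\item Section~\ref{sec:general} proves Theorem~\ref{thm:general}.
\item Section~\ref{sec:filtration} is purely algebraic. It describes
$N^{(r)}_{n,j}$, decides when it is a sum of higher Lie modules, and relates it
to the peak idempotents.
\item Sections~\ref{sec:higher}, \ref{sec:integral} and~\ref{sec:sharp} prove
Theorems~\ref{thm:higher}, \ref{thm:integral} and~\ref{thm:sharp}, in that order.
\item Section~\ref{sec:primitive} settles \cite[Conj.~8.4]{ABR}.
\end{itemize}

\section{Background}\label{sec:background}

\subsection{Species and enveloping algebras}
See \cite{AM} for a full account. Let $R$ be a commutative ring. A
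\emph{species} $\sH$ assigns to each finite set $I$ a graded $R$-module $\sH[I]$,
functorially in bijections. Thus $\sH[n]:=\sH[\{1,\ldots,n\}]$ is an
$R\symm{n}$-module. The Koszul sign rule is in force throughout.

A \emph{monoid} has natural, associative, unital products
$\sH[S]\otimes\sH[T]\to\sH[S\sqcup T]$. A (connected) \emph{bimonoid} has
$\sH[\varnothing]=R$ and, in addition, natural, coassociative, counital maps
$\Delta_{S,T}:\sH[S\sqcup T]\to\sH[S]\otimes\sH[T]$ such that
\begin{equation}\label{eq:compat}
\Delta_{S',T'}(xy)=\Delta_{S\cap S',S\cap T'}(x)\cdot\Delta_{T\cap S',T\cap T'}(y)
\qquad(x\in\sH[S],\ y\in\sH[T]).
\end{equation}
For $I\neq\varnothing$, an element of $\sH[I]$ is \emph{primitive} if it is
killed by $\Delta_{S,T}$ whenever $S$ and $T$ are nonempty. Primitive elements
are closed under the graded commutator, so they form a \emph{Lie monoid}. The
enveloping algebra $U(\fg)$ of a Lie monoid $\fg$ is the monoid generated by
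$\fg$ subject to $xy-(-1)^{\deg x\deg y}yx=[x,y]$. It is a bimonoid in which
$\fg$ is primitive.

We will often use the following consequence of \eqref{eq:compat}.
\begin{itemize}
\item[($*$)] If $x_i\in\sH[B_i]$ are primitive, then
$\Delta_{S_1,\ldots,S_m}(x_1\cdots x_\ell)=0$ unless every $B_i$ lies in some
$S_t$. In that case it equals, up to the Koszul sign, $\bigotimes_t
\prod_{i:\,B_i\subset S_t}x_i$.
\end{itemize}

For a set partition $\pi$ of $I$, list its blocks $B_1,\ldots,B_\ell$ by
increasing minima with respect to a fixed order on $I$. Put
$\fg(\pi):=\fg[B_1]\otimes\cdots\otimes\fg[B_\ell]$ and
$\Delta_\pi:=\Delta_{B_1,\ldots,B_\ell}$. We call $x_1\cdots x_\ell$, with
$x_i\in\fg[B_i]$, an \emph{ordered product}.

\begin{lemma}\label{lem:PBW}
Ordered products span $U(\fg)[I]$. If $\sH$ is a bimonoid over a field with
primitive part $\sP$, then the ordered product map
$\bigoplus_\pi\sP(\pi)\to\sH[I]$ is injective.
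\end{lemma}

\begin{proof}
Up to sign, exchanging two adjacent factors changes a product by one with fewer
factors. Induction gives the first claim. For the second, take an element of the
kernel, and suppose that $\pi$ has the most blocks among the partitions where its
component is nonzero. By ($*$), applying $\Delta_\pi$ returns the
$\pi$-component and kills the others, a contradiction.
\end{proof}

\subsection{Lie elements and Thrall's modules}\label{sec:Lie}
Let $\sL[I]$ be the free $R$-module, in degree $0$, on the words using each
letter of $I$ once. Then $\sL[n]=R\symm{n}$ is the left regular module.
Concatenation and $\Delta_{S,T}(u)=u|_S\otimes u|_T$ make $\sL$ a bimonoid. The
letters generate a Lie monoid $\Lie\subset\sL$ of primitive elements. An element
of $\Lie[B]$ is a \emph{Lie element} of \emph{length} $|B|$.

The following facts hold over any $R$; see \cite{Reutenauer}. The module
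$\Lie[B]$ has as a basis the $(|B|-1)!$ brackets
$[\cdots[[i_1,i_2],i_3],\ldots,i_s]$ with $i_1=\min B$. The $|I|!$ ordered
products of such brackets form the \emph{PBW basis} of $\sL[I]$. Hence filtering
$\sL[n]$ by the number of Lie factors gives the associated graded module
$\bigoplus_{\lambda\vdash n}\Lie_\lambda$, where
\[
\Lie_\lambda:=\bigoplus_{\pi\text{ with block sizes }\lambda}\Lie(\pi).
\]
Here $\symm{n}$ acts by relabelling letters and reordering tensor factors.

\subsection{Descent algebras and peak algebras}\label{sec:descent}
Right multiplication by $w\in\symm{n}$ sends a word $u_1\cdots u_n$ to
$u_{w(1)}\cdots u_{w(n)}$. This identifies $R\symm{n}$ with the natural operators
on the modules $\sL[I]$ with $|I|=n$. For $D_t\in R\symm{a_t}$, the
\emph{convolution} $D_1*\cdots*D_m$ is the operator
\[
u\longmapsto\sum(u|_{S_1}D_1)\cdots(u|_{S_m}D_m),
\]
summed over $I=S_1\sqcup\cdots\sqcup S_m$ with $|S_t|=a_t$. Let $1_a$ be the
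identity of $\symm{a}$. Then $1_{a_1}*\cdots*1_{a_m}$ is the sum of the
permutations whose descents lie in $\{a_1,a_1+a_2,\ldots\}$, so these elements
span Solomon's descent algebra $\Sol(\symm{n})$.

The next observation is due to Garsia and Reutenauer \cite{GR}. By ($*$), the
operator $1_{a_1}*\cdots*1_{a_m}$ sends a product of Lie elements to a sum of
rearrangements of that product. There is one term for each way to distribute
the factors into boxes of total lengths $a_1,\ldots,a_m$. So $\Sol(\symm{n})$
preserves the filtration by the number of factors, and acts on the graded piece
$\Lie_\lambda$ through a character
\[
\chi_\lambda:\Sol(\symm{n})\to R .
\]
The common kernel of the $\chi_\lambda$ strictly lowers the filtration, so it is
a nilpotent ideal.

Now let $R$ be a field of characteristic zero containing a primitive $r$th root
of unity $\zeta$. Let $\rev_i\in\symm{i}$ be the reversal, and put
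\[
\vartheta_a:=\sum_{i=0}^a(-\zeta)^i\,\rev_i*1_{a-i},\qquad
D_{(a_0;a_1,\ldots,a_m)}:=1_{a_0}*\vartheta_{a_1}*\cdots*\vartheta_{a_m}.
\]
As a noncommutative symmetric function, $\vartheta_a=S_a((1-\zeta)A)$. The
elements $D_{(a_0;a_1,\ldots,a_m)}$ with $\sum a_t=n$ span the unital subalgebra
$\Pk_n^{(r)}\subset\Sol(\symm{n})$ \cite[Thm.~4.1]{ANT}. Reversal is an
anti-automorphism of $\sL$, and multiplies a Lie element of length $s$ by
$(-1)^{s-1}$. Therefore ($*$) gives
$\chi_\lambda(\vartheta_n)=\prod_i(1-\zeta^{\lambda_i})$, and then
\begin{equation}\label{eq:chi}
\chi_\lambda\bigl(D_{(a_0;a_1,\ldots,a_m)}\bigr)
=\sum_g\ \prod_{i:\,g(i)\neq0}(1-\zeta^{\lambda_i}),
\end{equation}
summed over the maps $g:\{1,\ldots,\ell(\lambda)\}\to\{0,\ldots,m\}$ with
$\sum_{g(i)=t}\lambda_i=a_t$ for all $t$.

Finally, let $\varphi$ be the map that forgets the signs of a signed permutation
$w\in\symm{n}^\pm$. Let $\des(w)$ count the $0\leq i<n$ with $w(i)>w(i+1)$, where
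$w(0)=0$. The generating function for the type $B$ Eulerian idempotents
\cite{BB} shows that the peak idempotents of \cite{ABR} are given by
\begin{equation}\label{eq:Psi}
\Psi(t):=\sum_{j=0}^nt^jE^{\Pk_n}_j
=\sum_{w\in\symm{n}^\pm}\binom{\frac{t-1}2+n-\des(w)}{n}\varphi(w).
\end{equation}

\subsection{Compact supports}
We use standard properties of sheaf cohomology with compact supports on locally
compact Hausdorff spaces \cite[Ch.~II]{Bredon}. An open subset $O\subset W$ gives
a long exact sequence
\[
\cdots\to H_c^q(O)\to H_c^q(W)\to H_c^q(W\setminus O)
\xrightarrow{\ \delta\ }H_c^{q+1}(O)\to\cdots .
\]
We call the first map \emph{extension} and the second \emph{restriction}. The
sequence is natural for extension from open subsets of $W$, and for restriction
to closed subsets. Over a field the cross product is an isomorphism. For a sheaf
pulled back from $W$ one has $H_c^*(W\times[0,\infty))=0$ and
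$H_c^{q+1}(W\times\R)\cong H_c^q(W)$.

\section{Proof of Theorem~\ref{thm:general}: cohomology as an enveloping algebra}
\label{sec:general}

For later use, we allow $\xi$ to be a local system of free rank one modules over
$R$, where $R$ is $\Z$ or a field. Put $\hM:=M\times\R$, and call the second
coordinate the \emph{height}. Let $C_I\subset\hM^I$ be the open set of
configurations of distinct points labelled by $I$. For a locally closed subset
$W\subset\hM^I$, put
\[
h(W):=H_c^*(W;\xi^{\boxtimes I})\otimes H_c^*(\R^I;R)^\vee .
\]
The second factor has rank one and degree $-|I|$, and permutations of $I$ act on
it by the sign. Thus $\sH[I]=h(C_I)$. The cross products
$h(W)\otimes h(W')\to h(W\times W')$ are associative and graded commutative.

\subsection{The bimonoid structure}
For open sets $W\subset\hM^S$ and $W'\subset\hM^T$, let $W\prec W'$ be the open
subset of $W\times W'$ on which all heights labelled by $S$ are less than all
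heights labelled by $T$.

\begin{lemma}\label{lem:stack}
If $W'$ is stable under adding a constant to all heights, then extension
$h(W\prec W')\to h(W\times W')$ is an isomorphism.
\end{lemma}

\begin{proof}
We may assume $S,T\neq\varnothing$. Let $f$ be the largest $S$-height minus the
smallest $T$-height. The complement of $W\prec W'$ is $\{f\geq0\}$. Raising all
$T$-heights by $f$ identifies it with $\{f=0\}\times[0,\infty)$, and the sheaf is
pulled back from the first factor. So its compactly supported cohomology
vanishes.
\end{proof}

Given $x\in\sH[S]$ and $y\in\sH[T]$, there is thus a unique class
$w\in h(C_S\prec C_T)$ that extends to $x\times y$. Define $xy$ to be the
extension of $w$ to $C_{S\sqcup T}$. Over a field, define $\Delta_{S,T}$ to be the
extension map
\[
h(C_{S\sqcup T})\to h(C_S\times C_T)=\sH[S]\otimes\sH[T].
\]

\begin{prop}
These maps make $\sH$ a monoid, and a bimonoid if $R$ is a field.
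\end{prop}

\begin{proof}
By Lemma~\ref{lem:stack}, a unique class on $C_S\prec C_T\prec C_{T'}$ extends to
$x\times y\times z$. Both $(xy)z$ and $x(yz)$ are its extension to
$C_{S\sqcup T\sqcup T'}$. This gives associativity, and coassociativity is the
functoriality of extension.

For \eqref{eq:compat}, let $w$ be as above. The left side is the extension of $w$
to $C_{S'}\times C_{T'}$. This extension factors through
\[
O:=(C_{S\cap S'}\prec C_{T\cap S'})\times(C_{S\cap T'}\prec C_{T\cap T'}).
\]
By Lemma~\ref{lem:stack}, the resulting class on $O$ is determined by its
extension to the product of the four configuration spaces. That extension is
$\Delta_{S\cap S',S\cap T'}(x)\times\Delta_{T\cap S',T\cap T'}(y)$. By the
definition of the product, we obtain the right side of \eqref{eq:compat}.
\end{proof}

\subsection{Restriction to vertical configurations}
For $I\neq\varnothing$, let $V_I\cong M\times\R^I$ be the closed subset of $\hM^I$
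on which all $M$-coordinates agree. Then $C_I\cap V_I$ is the disjoint union of
the sets $M\times K_u$, where $u$ is a word and $K_u\subset\R^I$ is the chamber on
which the heights increase along $u$. Extension identifies $H_c^*(K_u)$ with
$H_c^*(\R^I)$. Restriction therefore gives a natural map
\[
\rho:\sH[I]\longrightarrow h(C_I\cap V_I)=H_c^*(M;\xi^{\otimes|I|})\otimes\sL[I].
\]

\begin{lemma}\label{lem:rho}
One has $\rho(xy)=\rho(x)\rho(y)$, where the product on the right is the cup
product tensored with concatenation.
\end{lemma}

\begin{proof}
Intersect the inclusions $C_S\times C_T\supset C_S\prec C_T\subset C_I$ with
$V_I$. One obtains
\[
\bigsqcup_{u,v}M\times K_u\times K_v\ \supset\ \bigsqcup_{u,v}M\times K_{uv}
\ \subset\ C_I\cap V_I ,
\]
where $u,v$ are words on $S,T$. Write $\rho(x)=\sum\alpha_u\otimes u$ and
$\rho(y)=\sum\alpha'_v\otimes v$. Since $V_I\subset V_S\times V_T$, the class
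$x\times y$ restricts to $\alpha_u\cup\alpha'_v$ on $M\times K_u\times K_v$.
Restriction commutes with extension, so
$\rho(xy)=\sum(\alpha_u\cup\alpha'_v)\otimes uv$.
\end{proof}

\subsection{Primitive classes}
The next construction is a substitute for the classical cycles in which points
orbit one another \cite{Cohen}. It does not need $M$ to be a manifold.

\begin{lemma}\label{lem:theta}
Let $I=\{i_1,\ldots,i_n\}$, let $x=[\cdots[[i_1,i_2],i_3],\ldots,i_n]$, and let
$\alpha\in H_c^*(M;\xi^{\otimes n})$. There is a class
$\theta_x(\alpha)\in\sH[I]$, compatible with change of coefficients, such that
$\rho(\theta_x(\alpha))=\alpha\otimes x$. Over a field it is primitive.
\end{lemma}

\begin{proof}
Relabel so that $i_s=s$. For $1\leq s\leq n$ put
\[
W_s:=\{z\in\hM^n:\ z_1=\cdots=z_s,\ \text{ and }z_b\neq z_c\text{ for }s\leq b<c\}.
\]
Then $W_1=C_I$ and $W_n\cong M\times\R$. The union $W_s\cup W_{s+1}$ is obtained
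from $W_s$ by dropping the single condition $z_s\neq z_{s+1}$. So it is locally
closed, and contains $W_s$ as an open subset with complement $W_{s+1}$. Let
$\delta_s:h(W_{s+1})\to h(W_s)$ be the connecting map. Cross $\alpha$ with the
generator of $H_c^1(\R)$ to get a class $\tilde\alpha\in h(W_n)$, and put
\[
\theta_x(\alpha):=\pm\,\delta_1\delta_2\cdots\delta_{n-1}(\tilde\alpha).
\]

\emph{The image under $\rho$.} Intersect all these sets with $V_I$. Then
$W_s\cap V_I$ is the product of $M$ with a union of chambers in the flat
$t_1=\cdots=t_s$ of $\R^n$. These chambers are indexed by words in
$\bullet_s,s+1,\ldots,n$, where the letter $\bullet_s$ stands for the merged
point. Orient them all by one orientation of the flat. The chamber
$u\bullet_{s+1}v$ is the wall between the chambers $u\bullet_s(s+1)v$ and
$u(s+1)\bullet_sv$, which lie on the sides $t_s<t_{s+1}$ and $t_s>t_{s+1}$. So
$\delta_s$ acts as the substitution $\bullet_{s+1}\mapsto[\bullet_s,s+1]$, up to a
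sign independent of $u$ and $v$. For the appropriate sign in its definition,
$\theta_x(\alpha)$ therefore restricts to $\alpha\otimes x$.

\emph{Primitivity.} Let $I=S\sqcup T$ with $S,T$ nonempty. We may assume
$1\in S$. Put $m:=\min T$. For $s<m$, define $W'_s$ like $W_s$, but impose
$z_b\neq z_c$ only when $b,c$ are both in $S$ or both in $T$. Then
$W'_1=C_S\times C_T$.

If $s\leq m-2$, then $s$ and $s+1$ lie in $S$. Hence $W_s\cup W_{s+1}$ is open in
$W'_s\cup W'_{s+1}$, and meets the closed subset $W'_{s+1}$ in $W_{s+1}$. By
naturality, the maps $\delta_1,\ldots,\delta_{m-2}$ commute with extension to the
sets $W'_s$. It therefore suffices to show that the composite
\[
h(W_m)\xrightarrow{\ \delta_{m-1}\ }h(W_{m-1})\longrightarrow h(W'_{m-1})
\]
vanishes. Since $m-1\in S$ and $m\in T$, the set $W_{m-1}\cup W_m$ is an open
subset of $W'_{m-1}$. So the second map factors through $h(W_{m-1}\cup W_m)$, and
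the composite vanishes by exactness.
\end{proof}

\subsection{Counting dimensions}

\begin{lemma}\label{lem:bound}
In the setting of Theorem~\ref{thm:general}, one has
$\dim\sH[I]\leq\sum_\pi\dim\fg(\pi)$.
\end{lemma}

\begin{proof}
Let $d(s_1,\ldots,s_n)$ be the total dimension of
$H_c^*(C_n;\xi^{\otimes s_1}\boxtimes\cdots\boxtimes\xi^{\otimes s_n})$. The
complement of $C_n$ in $C_{n-1}\times\hM$ consists of the $n-1$ disjoint closed
copies $\{z_n=z_i\}$ of $C_{n-1}$. Hence
\[
d(s_1,\ldots,s_n)\leq d(s_1,\ldots,s_{n-1})\,d(s_n)
+\sum_{i=1}^{n-1}d(s_1,\ldots,s_i+s_n,\ldots,s_{n-1}).
\]
A permutation in $\symm{n}$ arises from one in $\symm{n-1}$ by making $n$ a fixed
point, or by inserting $n$ after some $i$ in its cycle. So induction gives
\[
d(s_1,\ldots,s_n)\leq\sum_{\sigma\in\symm{n}}\ \prod_{\text{cycles }B\text{ of }\sigma}
d\Bigl(\sum_{i\in B}s_i\Bigr).
\]
Set all $s_i=1$, and use $\dim\fg[B]=(|B|-1)!\,d(|B|)$.
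\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:general}]
Let $\sP$ be the primitive part of $\sH$. By Lemma~\ref{lem:theta},
$\rho(\sP[B])$ contains $\fg[B]$ for every $B$. With Lemmas~\ref{lem:PBW}
and~\ref{lem:bound} this gives
\[
\sum_\pi\dim\fg(\pi)\ \leq\ \sum_\pi\dim\sP(\pi)\ \leq\ \dim\sH[I]\ \leq\
\sum_\pi\dim\fg(\pi),
\]
where the first inequality holds term by term. So equality holds throughout. The
term $\pi=\{I\}$ shows that $\rho$ maps $\sP[I]$ isomorphically onto $\fg[I]$. By
Lemma~\ref{lem:rho} it preserves brackets. Its inverse therefore extends to a map
of bimonoids $U(\fg)\to\sH$. The middle equality shows that the ordered product
map
\begin{equation}\label{eq:ordered}
\bigoplus_\pi\fg(\pi)\longrightarrow\sH[I]
\end{equation}
is bijective. Since ordered products span $U(\fg)$, the map $U(\fg)\to\sH$ is an
isomorphism.
\end{proof}

\section{The peak filtration of the regular representation}\label{sec:filtration}

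Fix $r\geq2$ and a commutative ring $R$. Call a Lie element regular or singular
according to its length. Let $F_j[I]\subset\sL[I]$ be the span of the products of
Lie elements with at most $j$ regular factors. In this section we abbreviate
$N_{n,j}:=F_j[n]/F_{j-1}[n]$, for any $r$.

Replacing two factors by their bracket never increases the number of regular
factors. Hence $F_j[I]$ is spanned by the PBW basis elements with at most $j$
regular factors. In particular $F_j[n]$ and $N_{n,j}$ are free over $R$, and their
formation commutes with change of rings. Also $F_iF_j\subset F_{i+j}$.

\subsection{A contraction of the free Lie algebra}
Let $\fc$ be the species $\Lie$, regraded so that singular elements have degree
$0$ and regular elements have degree $2$. Make it a Lie monoid by setting the
bracket of two regular elements equal to zero, and keeping all other brackets.

\begin{prop}\label{prop:N}\leavevmode
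\begin{itemize}
\item[(i)] $U(\fc)\cong\bigoplus_jF_j/F_{j-1}$ as monoids, with $F_j/F_{j-1}$ in
degree $2j$.
\item[(ii)] Filtering $N_{n,j}$ by the number of factors gives the associated
graded module
\[
G_{n,j}:=\bigoplus_{\lambda\vdash n,\ \reg(\lambda)=j}\Lie_\lambda .
\]
\item[(iii)] $N_{n,j}\cong\bigoplus_\mu
\Ind_{\symm{n-|\mu|}\times\symm{|\mu|}}^{\symm{n}}(N_{n-|\mu|,0}\otimes\Lie_\mu)$,
where $|\mu|\leq n$ and $\mu$ has $j$ parts, all regular.
\end{itemize}
\end{prop}

\begin{proof}
Send singular Lie elements to $F_0$, and regular ones to $F_1/F_0$. The
commutator of two regular Lie elements is a single Lie element, so it vanishes in
$F_2/F_1$. Thus we have an injective map $\fc\to\bigoplus_jF_j/F_{j-1}$ taking
brackets to commutators. The induced map on $U(\fc)$ sends a spanning set, the
ordered products of basis brackets, to a basis. This proves (i), and (ii) is
read off from the same basis.

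Regular elements commute in $U(\fc)$. So multiplication defines an equivariant
map from the right side of (iii) to $N_{n,j}$. It is onto, because singular
factors can be moved to the left at the cost of shorter products. Both sides are
free of the same rank as $G_{n,j}$, so the map is an isomorphism.
\end{proof}

\subsection{When the filtration splits}

\begin{prop}\label{prop:split}
Assume that some $\lambda\vdash n$ has $\reg(\lambda)=j$, and let $e$ be the
largest number of singular parts in such a partition. Then
$N_{n,j}\cong G_{n,j}$ as $R\symm{n}$-modules if and only if $e!\in R^\times$.
More precisely, over a field of characteristic $0<p\leq e$, some
$\sigma\in\symm{n}$ has fixed spaces satisfying
$\dim N_{n,j}^\sigma<\dim G_{n,j}^\sigma$.
\end{prop}

\begin{proof}
Suppose $e!\in R^\times$. Send a tensor in $\Lie(\pi)$ with singular factors
$y_1,\ldots,y_c$ and regular factors $z_1,\ldots,z_j$ to
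\[
\frac1{c!}\sum_{w\in\symm{c}}y_{w(1)}\cdots y_{w(c)}\,z_1\cdots z_j\ \in N_{n,j}.
\]
This is equivariant because the $z_i$ commute. It induces the identity on the
associated graded module, so it is an isomorphism $G_{n,j}\to N_{n,j}$.

If $e!\notin R^\times$, then $R$ has a residue field of characteristic
$0<p\leq e$. So it remains to prove the last assertion. For any $\sigma$, leading
terms of fixed vectors are fixed, whence
\begin{equation}\label{eq:fixed}
\dim N_{n,j}^\sigma\leq\dim G_{n,j}^\sigma .
\end{equation}
The inequality is strict if some homogeneous fixed vector of $G_{n,j}$ is not the
leading term of a fixed vector of $N_{n,j}$. We construct such a vector.

Take $\lambda$ with $j$ regular parts and $e$ singular parts, and break its
singular parts into parts equal to $r$. This gives a set partition
$B_1,\ldots,B_\ell$ with $j$ regular blocks and $|B_1|=\cdots=|B_p|=r$. Put
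$J:=B_1\cup\cdots\cup B_p$. Choose $\sigma$ of order $p$, fixing all letters
outside $J$, with $\sigma B_i=B_{i+1}$ for $i<p$. Choose nonzero
$x_i\in\Lie[B_i]$, and homogeneous functionals $f_i$ on $U(\fc)[B_i]$ with
$f_i(x_i)=1$. Make these choices so that $\sigma$ carries $(x_i,f_i)$ to
$(x_{i+1},f_{i+1})$ for $i<p$. Then $x_1\otimes\cdots\otimes x_\ell\in G_{n,j}$ is
fixed by $\sigma$.

Suppose that $u=x_1\cdots x_\ell+(\text{shorter products})\in N_{n,j}$ is fixed by
$\sigma$. Using the coproduct of $U(\fc)$, put
\[
v:=(\mathrm{id}\otimes f_{p+1}\otimes\cdots\otimes f_\ell)\,
\Delta_{J,B_{p+1},\ldots,B_\ell}(u).
\]
Then $v$ is fixed by $\sigma$, and has degree $0$. By ($*$), one has
$\Delta_{B_1,\ldots,B_p}(v)=x_1\otimes\cdots\otimes x_p$. The degree $0$ part of
$U(\fc)$ is $F_0\subset\sL$. The two coproducts agree on it, since it is generated
by elements primitive for both. So we may regard $v$ as a fixed vector in
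$\sL[J]$.

Extend $f_1,\ldots,f_p$ from $F_0[B_i]$ to $\sL[B_i]$, compatibly with $\sigma$.
Then $f:=(f_1\otimes\cdots\otimes f_p)\Delta_{B_1,\ldots,B_p}$ is a
$\sigma$-invariant functional on $\sL[J]$ with $f(v)=1$. But $\sigma$ permutes
the words on $J$ freely, so $v=(1+\sigma+\cdots+\sigma^{p-1})v'$ for some $v'$.
Hence $f(v)=pf(v')=0$, a contradiction.
\end{proof}

\subsection{Comparison with idempotents}
In this subsection $R=\kk$ is a field of characteristic zero containing $\zeta$.
Part (i) of the next lemma recovers the indexing of \cite{NST}.

\begin{lemma}\label{lem:labels}\leavevmode
\begin{itemize}
\item[(i)] Any complete system of primitive orthogonal idempotents of
$\Pk_n^{(r)}$ can be indexed as $\{E^{(r)}_\mu\}$, so that
$\chi_\lambda(E^{(r)}_\mu)$ is $1$ if $\Reg(\lambda)=\mu$, and $0$ otherwise.
\item[(ii)] $\chi_\lambda(E^{\Pk_n}_j)$ is $1$ if $\odd(\lambda)=j$, and $0$
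otherwise.
\end{itemize}
\end{lemma}

\begin{proof}
(i) In a nonzero term of \eqref{eq:chi}, all singular parts go to box $0$. So the
restriction of $\chi_\lambda$ to $\Pk_n^{(r)}$ depends only on $\Reg(\lambda)$.
Conversely, let $\mu=\Reg(\lambda)$ and $\mu'=\Reg(\lambda')$ be distinct, with
$\ell(\mu')\leq\ell(\mu)$, and take $D=D_{(n-|\mu|;\mu_1,\mu_2,\ldots)}$. Each box
other than box $0$ must receive a regular part, and no singular part. It follows
that $\chi_{\lambda'}(D)=0$, while $\chi_\lambda(D)$ is a positive multiple of
$\prod_i(1-\zeta^{\mu_i})\neq0$. Thus $D\mapsto(\chi_\lambda(D))_\lambda$ maps
$\Pk_n^{(r)}$ onto the algebra of all functions of $\Reg(\lambda)$. The kernel is
nilpotent, so a complete system of primitive orthogonal idempotents maps
bijectively onto the indicator functions of the possible values of
$\Reg(\lambda)$.

(ii) Take $\zeta=-1$. Let $D^\pm_{(a_0;a_1,\ldots,a_m)}$ be the sum of the signed
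permutations that increase on consecutive segments of lengths $a_0,\ldots,a_m$
and are positive on the first. An increasing segment consists of negative
entries of decreasing absolute value, followed by increasing positive entries.
Therefore
\begin{equation}\label{eq:phiD}
\varphi\bigl(D^\pm_{(a_0;a_1,\ldots,a_m)}\bigr)=D_{(a_0;a_1,\ldots,a_m)}.
\end{equation}
Fix $m$, and sum over all $a_0,\ldots,a_m\geq0$ with sum $n$. A given $w$ occurs
once for each multiset of $m$ cut points in $\{0,\ldots,n\}$ containing its
descents, that is, $\binom{m+n-\des(w)}{n}$ times. So the sum is $\Psi(2m+1)$, by
\eqref{eq:Psi}. Now \eqref{eq:chi} gives
\[
\chi_\lambda(\Psi(2m+1))=\prod_i\bigl(1+m(1-(-1)^{\lambda_i})\bigr)
=(2m+1)^{\odd(\lambda)}.
\]
This holds for all $m\geq0$, so $\chi_\lambda(\Psi(t))=t^{\odd(\lambda)}$.
\end{proof}

\begin{prop}\label{prop:idem}\leavevmode
\begin{itemize}
\item[(i)] Every idempotent $E\in\Sol(\symm{n})$ satisfies
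$(\kk\symm{n})E\cong\bigoplus_{\chi_\lambda(E)=1}\Lie_\lambda$.
\item[(ii)] Let $E_i=E^{(r)}_i$, or let $r=2$ and $E_i=E^{\Pk_n}_i$. Then
$F_j[n]=\bigoplus_{i\leq j}(\kk\symm{n})E_i$.
\end{itemize}
\end{prop}

\begin{proof}
Taking the image of an idempotent is exact, and $E$ acts on the graded piece
$\Lie_\lambda$ as $\chi_\lambda(E)$. Semisimplicity then gives (i), as in
\cite{GR}.

The operators spanning $\Sol(\symm{n})$ only rearrange Lie factors, so they
preserve $F_j[n]$. The graded pieces of $F_j[n]$ are the $\Lie_\lambda$ with
$\reg(\lambda)\leq j$. By Lemma~\ref{lem:labels}, the idempotent
$\sum_{i>j}E_i$ kills each of them, so it kills $F_j[n]$. Hence
$F_j[n]\subset\bigoplus_{i\leq j}(\kk\symm{n})E_i$. The dimensions agree by (i).
\end{proof}

\section{Proof of Theorem~\ref{thm:higher}: higher order peak representations as
cohomology}\label{sec:higher}

\begin{proof}[Proof of Theorem~\ref{thm:higher}]
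The space $M_r$ is compact, with one cell in each of the dimensions $0,1,2$. Its
cellular cochain complex with coefficients in $\xi^{\otimes s}$ is
\begin{equation}\label{eq:cells}
\kk\xrightarrow{\ \zeta^s-1\ }\kk
\xrightarrow{\ 1+\zeta^s+\cdots+\zeta^{(r-1)s}\ }\kk .
\end{equation}
Since $\kk$ contains a primitive $r$th root of unity, $r\neq0$ in $\kk$. So the
cohomology is one-dimensional. It lies in degree $0$ for $s$ singular, and in
degree $2$ for $s$ regular.

Fix a generator $\epsilon\in H^0(M_r;\xi^{\otimes r})$. It trivializes
$\xi^{\otimes r}$, so cup product with $\epsilon$ is an isomorphism. We can
therefore choose generators $\omega_s\in H^*(M_r;\xi^{\otimes s})$ with
$\omega_r=\epsilon$ and $\omega_{s+r}=\epsilon\cup\omega_s$. Then
$\omega_s\cup\omega_{s'}=\omega_{s+s'}$ if $s$ or $s'$ is singular. Otherwise the
product has degree $4$, and vanishes. Thus $x\mapsto\omega_{|I|}\otimes x$ is an
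isomorphism of graded Lie monoids $\fc\cong\fg$.

Part (i) now follows from Theorem~\ref{thm:general} and
Proposition~\ref{prop:N}(i). Proposition~\ref{prop:split} gives the last
isomorphism in (ii), and the criterion in (iii). The final claim of (iii) holds
because the largest number of singular parts in a partition of $n$ is
$\lfloor n/r\rfloor$. The rest of (ii) follows from Lemma~\ref{lem:labels}(i) and
Proposition~\ref{prop:idem}(i).
\end{proof}

\section{Proof of Theorem~\ref{thm:integral}: integral homology}
\label{sec:integral}

From now on $r=2$. Take $M=\RP^2$, and let $\xi$ be its orientation sheaf over
$R$. We write $\sH_R$, $\fg_R$ and $\fc_R$ to record the coefficients. Since
$\dim M$ is even, the orientation sheaf of the open set
$Z_n\subset M^n\times\R^n$ is equivariantly $\xi^{\boxtimes n}\otimes\sgn$. So
Poincar\'e duality gives
\begin{equation}\label{eq:PD}
H_i(Z_n;R)\cong\sH_R^{2n-i}[n],
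\end{equation}
compatibly with the $\symm{n}$-action and with Bocksteins. These modules are
finitely generated, because $Z_n$ is semialgebraic.

The complex \eqref{eq:cells} with $\zeta=-1$ is also valid over $\Z$. We choose
the classes $\omega_s$ to be integral: a generator of $H^0(M;\Z)$ for $s$ even,
and of $H^2(M;\xi)\cong\Z$ for $s$ odd. Their reductions in
$H^*(M;\F_2)=\F_2[a]/(a^3)$ are $1$ and $a^2$.

\begin{proof}[Proof of Theorem~\ref{thm:integral}]
(i) Over $\F_2$ the sheaf $\xi$ is constant, so
$\fg_{\F_2}=\F_2[a]/(a^3)\otimes\Lie$. Theorem~\ref{thm:general} gives
$\sH_{\F_2}[n]\cong\cT_n$.

The Bockstein of the integral sheaf $\xi^{\boxtimes I}$ commutes with extension
and restriction, and is a derivation for the cross product. Hence it is a
derivation of $\sH_{\F_2}$, it preserves primitive elements, and it commutes with
$\rho$. By \eqref{eq:cells}, the Bockstein of $\xi^{\otimes s}$ on $M$ sends
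$1\mapsto sa$ and $a\mapsto(s+1)a^2$. This is \eqref{eq:beta}, and \eqref{eq:PD}
completes the proof of (i).

(ii) \emph{The torsion.} By Theorem~\ref{thm:higher}(i), one has
$\dim\sH_\kk[n]=n!$ for every field of characteristic other than $2$. So
$\sH_\Z[n]$ has rank $n!$ and no odd torsion.

By \eqref{eq:beta}, the homology of $(\fg_{\F_2}[B],\beta)$ is represented by
$\omega_{|B|}\otimes\Lie[B]$. Since $\beta$ is a derivation, \eqref{eq:ordered} is
an isomorphism of complexes. The K\"unneth formula then shows:
\begin{itemize}
\item[($**$)] the $n!$ ordered products of classes $\omega_{|B|}\otimes x$, with
$x\in\Lie[B]$ a basis bracket, represent a basis of $\ker\beta/\im\beta$.
\end{itemize}
Now $\dim(\ker\beta/\im\beta)$ equals the rank of $\sH_\Z[n]$ plus twice the number
of its cyclic summands $\Z/2^c$ with $c\geq2$. So there are no such summands, and
all torsion is killed by $2$. This has three consequences.
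\begin{itemize}
\item Reduction modulo $2$ maps the torsion subgroup isomorphically onto
$\im\beta$.
\item It also identifies $(\sH_\Z/\text{torsion})\otimes\F_2$ with
$\ker\beta/\im\beta$.
\item The map of monoids $\iota:\sH_\Z\to\sH_\Q\times\sH_{\F_2}$ is injective.
\end{itemize}

\emph{An equivariant complement.} Send $x\in\fc_\Z[B]$ to the element of
$\fg_\Q\times\fg_{\F_2}\subset\sH_\Q\times\sH_{\F_2}$ whose two coordinates are
$\omega_{|B|}\otimes x$. This is a natural map that preserves brackets, by the
multiplication rule for the $\omega_s$. If $x$ is a basis bracket, its image is
$\iota(\theta_x(\omega_{|B|}))$, by Lemma~\ref{lem:theta}. So the map factors
through $\iota$, and extends to a map of monoids in graded species
\[
\Phi:U(\fc_\Z)\longrightarrow\sH_\Z .
\]
In particular $\Phi$ is $\symm{n}$-equivariant.

Consider the induced map $U(\fc_\Z)[n]\to\sH_\Z[n]/\text{torsion}$. Both sides are
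free of rank $n!$. Modulo an odd prime, the ordered products of basis brackets
map to a basis, by \eqref{eq:ordered} and the compatibility of $\theta_x$ with
change of coefficients. Modulo $2$ they map to a basis by ($**$). So this map is
an isomorphism, and
\[
\sH_\Z[n]\cong\im\beta\ \oplus\ U(\fc_\Z)[n]
\]
as graded $\Z\symm{n}$-modules. Now apply Proposition~\ref{prop:N}(i) and
\eqref{eq:PD}. Note that $N_{n,j}=0$ unless $0\leq j\leq n$ and $n-j$ is even.

(iii) The submodule $F_j[n]$ is spanned by part of a basis of $\Z\symm{n}$, so it
equals $\Z\symm{n}\cap\Q F_j[n]$. The first claim thus follows from
Proposition~\ref{prop:idem}(ii). The others are Proposition~\ref{prop:N}(ii),(iii).
\end{proof}

\begin{cor}
The top homology $H_{2n}(Z_n;\F_2)$ is the regular representation. The torsion
subgroup of $H_i(Z_n;\Z)$ is $(\Z/2)^{\tau_i}$, where
\[
(1+t)\sum_i\tau_it^i=\prod_{m=1}^n(1+t+mt^2)
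-\sum_{\sigma\in\symm{n}}t^{2(n-\odd(\sigma))}
\]
and $\odd(\sigma)$ is the number of cycles of odd length.
\end{cor}

\begin{proof}
One has $\cT_n^0=U(\Lie)[n]=\F_2\symm{n}$. By \eqref{eq:ordered} and
\eqref{eq:PD}, the mod $2$ Poincar\'e polynomial of $Z_n$ is
$\sum_\sigma(1+t+t^2)^{\cyc(\sigma)}t^{2(n-\cyc(\sigma))}$, where $\cyc$ counts
cycles. This is the displayed product. The universal coefficient theorem gives
the formula.
\end{proof}

\begin{example}
For $i=0,\ldots,5$, the groups $H_i(Z_3;\Z)$ are
\[
\Z,\quad(\Z/2)^3,\quad(\Z/2)^6,\quad(\Z/2)^7,\quad\Z^5\oplus(\Z/2)^5,\quad(\Z/2)^6 .
\]
The summand $\Z^5$ is $\Lie_{(2,1)}\oplus\Lie_{(3)}$.
\end{example}

\section{Proof of Theorem~\ref{thm:sharp}: sharp ranges}\label{sec:sharp}

Put $j:=n-k$. Unless stated otherwise, the modules $N_{n,j}$ and $G_{n,j}$ are
taken over $\kk$.

\begin{proof}[Proof of Theorem~\ref{thm:sharp}(i)]
By \eqref{eq:oddchar} and duality, the displayed isomorphism is equivalent to
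$N_{n,j}\cong G_{n,j}$. A partition of $n$ with $j$ odd parts has at most $k/2$
even parts, with equality for $(2^{k/2},1^j)$. So Proposition~\ref{prop:split}
gives the criterion $k/2<p$.

Next, $H_*(X_n;\kk)\cong\bigoplus_jG_{n,j}$. This is classical, and is also the
case $M=\R^2$ of Theorem~\ref{thm:general}, where $\fg$ is abelian. If $n<2p$,
then $N_{n,j}\cong G_{n,j}$ for all $j$, so $H_*(Z_n;\kk)\cong H_*(X_n;\kk)$. If
$n\geq2p$, take the permutation $\sigma$ that Proposition~\ref{prop:split}
provides for $k=2p$. Using \eqref{eq:fixed} in the other degrees, we get
$\dim H_*(Z_n;\kk)^\sigma<\dim H_*(X_n;\kk)^\sigma$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:sharp}(ii)]
Write $E_j:=E^{\Pk_n}_j$.

(a)$\Rightarrow$(b). Work first over $\Z_{(p)}$. By
Theorem~\ref{thm:integral}(iii) and (a), the module $(\Z_{(p)}\symm{n})E_j$ is
contained in $F_j[n]$. So right multiplication by $E_j$ maps $F_j[n]$ onto this
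module, and the kernel is $F_{j-1}[n]$. Tensoring with $\kk$ gives
\begin{equation}\label{eq:proj}
N_{n,j}\cong(\kk\symm{n})E_j ,
\end{equation}
which is projective. This step is valid for $p=2$ as well. Projective
$\kk\symm{n}$-modules are self-dual, because the simple modules are. So
\eqref{eq:oddchar} gives $H^{2k}(Z_n;\kk)\cong(\kk\symm{n})E_j$.

(b)$\Rightarrow$(c). Suppose $j\geq1$, and that $N_{n,j}$ is projective. Then so
is every direct summand of its restriction to a subgroup. We use
Proposition~\ref{prop:N}(iii), together with the fact that $N_{m,0}\neq0$ for $m$
even. If $j\geq p$, the term $\mu=(1^j)$ shows that the restriction to $\symm{p}$
has a trivial summand. If $k\geq p-1$, the term $\mu=(p,1^{j-1})$ shows that it
has the summand $\Lie[p]$. These have dimensions $1$ and $(p-1)!$, which are not
divisible by $p$, so neither is projective. Hence $j<p$ and $k<p-1$.

(c)$\Rightarrow$(a). Since $p$ is odd, \eqref{eq:Psi} shows that $\Psi(t)$ has
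coefficients in the $p$-adic integers $\Z_p$ for every $t\in\Z_p$. In particular
$E_0=\Psi(0)$ is $p$-integral, which is the case $k=n$. Now suppose
$1\leq j\leq p-1$ and $k<p-1$. Summing over the $(p-1)$st roots of unity
$\eta\in\Z_p$, we see that
\[
\frac1{p-1}\sum_\eta\eta^{-j}\Psi(\eta)=\sum_{i\equiv j\bmod p-1}E_i
\]
is $p$-integral. Since $j+p-1>n$, the right side is $E_j$ or $E_j+E_0$. So $E_j$
is $p$-integral.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:sharp}(iii),(iv)]
Let $p=2$. For $k=0$ both sides of the isomorphism are the trivial module. For
$k>0$, write $x_1,\ldots,x_n$ for the letters, and consider
\[
(1\otimes x_1)\cdots(1\otimes x_k)(a^2\otimes x_{k+1})\cdots(a^2\otimes x_n)
\in\cT_n^{2n-2k}.
\]
Its image under $\beta$ is a sum of $k$ distinct basis elements, so it is
nonzero. Hence $\dim H^{2k}(Z_n;\kk)$ exceeds the rank of $H_{2k}(Z_n;\Z)$, which
is $\dim G_{n,j}$.

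If $E_j$ were $2$-integral, then $N_{n,j}$ would be projective, by
\eqref{eq:proj}. Consider the term $\mu=(1^j)$ in Proposition~\ref{prop:N}(iii).
If $j\geq2$, it gives a trivial summand of the restriction to $\symm{2}$. If
$j\leq1$, then $k\geq2$, and it gives the summand $N_{k,0}$ of the restriction to
$\symm{k}$. The dimension of $N_{k,0}$ is the number $((k-1)!!)^2$ of permutations
with only even cycles, which is odd. Neither summand is projective. This proves
(iii).

For (iv), the trivial module $H^0(Z_n;\kk)$ is a summand of $H^*(Z_n;\kk)$, and it
is not projective when $p\leq n$. When $p>n$, \eqref{eq:oddchar} and
semisimplicity give $H_*(Z_n;\kk)\cong\kk\symm{n}$, which is self-dual.
\end{proof}

\begin{example}
In odd characteristic, the higher Lie decomposition first fails for $p=3$ and
$n=k=6$. There $H^{12}(Z_6;\F_3)\cong(\F_3\symm{6})E_0^{\Pk_6}$ is projective, of
dimension $225=120+90+15$. It cannot have $\Lie^*_{(2,2,2)}$ as a summand, since
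$15$ is not divisible by $9$.
\end{example}

\section{Primitive peak idempotents}\label{sec:primitive}

We work over $\Q$. Let $E^{\symm{n}}_\lambda\in\Sol(\symm{n})$ be the primitive
idempotents of Garsia and Reutenauer \cite{GR}. They satisfy
$\chi_\lambda(E^{\symm{n}}_{\lambda'})=\delta_{\lambda\lambda'}$ and
\begin{equation}\label{eq:Euler}
\sum_{\lambda\vdash n}t^{\ell(\lambda)}E^{\symm{n}}_\lambda
=\sum_{\sigma\in\symm{n}}\binom{t-1+n-\des(\sigma)}{n}\sigma .
\end{equation}
Let $E^\pm_\mu$, for $|\mu|\leq n$, be their type $B$ analogues \cite{BB,BBHT},
and put $E^{\Pk_n}_\mu:=\varphi(E^\pm_\mu)$. Write $\Odd(\lambda)$ for the
partition formed by the odd parts of $\lambda$. Conjecture~8.4 of \cite{ABR}
asserts that $E^{\Pk_n}_\mu$ equals
\[
E'_\mu:=\sum_{\lambda\vdash n,\ \Odd(\lambda)=\mu}E^{\symm{n}}_\lambda
\]
whenever all parts of $\mu$ are odd.

\begin{prop}
For every $n\geq3$, the conjecture fails at $\mu=(1^{n-2})$. For every $n$, there
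is a unit $u\in\Sol(\symm{n})$ with $uE^{\Pk_n}_\mu u^{-1}=E'_\mu$ for all $\mu$.
\end{prop}

\begin{proof}
For $\mu=(1^{n-2})$ one has $E'_\mu=E^{\symm{n}}_{(2,1^{n-2})}$. This is the
coefficient of $t^{n-1}$ in \eqref{eq:Euler}, namely
\[
\frac1{(n-1)!}\sum_{\sigma\in\symm{n}}\Bigl(\frac{n-1}2-\des(\sigma)\Bigr)\sigma .
\]
The coefficients of an element of $\Pk_n$ depend only on the peak set
$\{i:\sigma_{i-1}<\sigma_i>\sigma_{i+1}\}$, where $\sigma_0=0$. The permutations
$213$ and $321$, extended by fixed points, both have peak set $\{1\}$. Their
descent numbers differ. So $E'_\mu$ does not lie in $\Pk_n$, whereas
$E^{\Pk_n}_\mu$ does.

For the second claim we use the characters $\chi^\pm_\mu$ of the type $B$ descent
algebra, which satisfy $\chi^\pm_\mu(E^\pm_{\mu'})=\delta_{\mu\mu'}$ \cite{BBHT}.
The value of $\chi^\pm_\mu$ on $D^\pm_{(a_0;a_1,\ldots,a_m)}$ is the number of
faces of type $(a_0;a_1,\ldots,a_m)$ in a flat whose nonzero blocks have sizes
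$\mu$. Such a face sends each of these blocks either to its zero block or, with
one of two signs, to one of its $m$ nonzero blocks. Comparing with
\eqref{eq:chi} and \eqref{eq:phiD} gives
$\chi_\lambda\circ\varphi=\chi^\pm_{\Odd(\lambda)}$.

Hence $E^{\Pk_n}_\mu$ and $E'_\mu$ agree modulo the nilpotent ideal
$\bigcap_\lambda\ker\chi_\lambda$. Both are complete families of orthogonal
idempotents. So $u:=\sum_\mu E'_\mu E^{\Pk_n}_\mu$ is congruent to $1$, hence a
unit, and $uE^{\Pk_n}_\mu=E'_\mu u$.
\end{proof}

\end{document}
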